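\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\G{\mathbb G}
\def\1{{\bf 1}}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\pa{\partial}
\def\eps{\varepsilon}
\def\bs{\boldsymbol}
\def\tr{\intercal}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\QED{\hfill$\blacksquare$\par\vskip 5pt}

\begin{document}

\title[KdV solitons on a cnoidal background]{Solitons on a cnoidal background for the Korteweg--de Vries equation: an elementary proof of the determinant and scattering formulas}
\author{Claude}
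\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bertola, Jenkins and Tovbis on $N$ solitons of the Korteweg--de Vries (KdV) equation on a cnoidal background. It covers the determinant formula, the signs and the order of the velocities, and the averaged phase shifts. One identity, proved by Liouville's theorem, writes the determinant both as a sum of positive terms and as a Gram determinant. The rest follows from the addition formulas for $\zeta$ and $\wp$ and from linear algebra. We also obtain their formula for the partial degeneration of the Riemann Theta function, without the general theory of degenerating curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

The Korteweg--de Vries (KdV) equation
\begin{equation}\label{KdV}
u_t+u_{xxx}+6uu_x=0
\end{equation}
has two classical families of explicit solutions. The $N$-soliton solutions are given by the Kay--Moses determinant \cite{KM}, and the finite-gap solutions by the Theta function of a hyperelliptic curve \cite{IM}. The first family arises from the second when all the finite spectral bands shrink to points \cite{IM,Mu}. Bertola, Jenkins and Tovbis \cite{BJT} let one finite band survive. They obtained a determinant of Kay--Moses type for $N$ solitons on a cnoidal wave, and described how these solitons move and scatter. The purpose of this paper is to prove their results by elementary means.

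We begin with the setting. Let $\wp,\zeta$ be the Weierstrass functions of the curve
\[
W^2=4(z-e_1)(z-e_2)(z-e_3),\qquad e_3<e_2<e_1,\qquad e_1+e_2+e_3=0,
\]
with half-periods $\varpi_1\in\R_+$ and $\varpi_3\in i\R_-$. Put $\tau=\varpi_1/\varpi_3\in i\R_+$ and $X=4i\varpi_3>0$, and let
\[
\theta_3(\beta)=\sum_{n\in\Z}\e^{i\pi n^2\tau+2i\pi n\beta},\qquad
\theta_1(\beta)=\sum_{n\in\Z+\frac12}\e^{i\pi n^2\tau+2i\pi n(\beta-\frac12)},\qquad
Z=\frac{\theta_1'}{\theta_1}.
\]
Fix \emph{hot} points $b_1<\dots<b_L$ in $(-\infty,e_3)$ and \emph{cool} points $b_{L+1}<\dots<b_N$ in $(e_2,e_1)$. Set $\chi_j=0$ for hot points and $\chi_j=1$ for cool ones. Then $b_j=\wp(2\varpi_3\beta_j)$ for a unique $\beta_j\in(0,\frac12)+\chi_j\frac\tau2$. We write $\beta^\star=1-\bar\beta$, so that $\beta_j^\star=1-\beta_j+\chi_j\tau$, and define
\[
\mu_j=\beta_j-\beta_j^\star\in(-1,0),\qquad
\mathcal A=\frac12\sum_{j=1}^N\mu_j,\qquad
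a_{jk}=\ln\left|\frac{\theta_1(\beta_j-\beta_k^\star)}{\theta_1(\beta_j-\beta_k)}\right|\quad(j\ne k),\qquad a_{jj}=0.
\]
The central object is the following $N\times N$ matrix, a function of $y$ and $\psi_1,\dots,\psi_N$:
\begin{equation}\label{G}
\G_{\ell m}=\frac{\theta_3(y+\beta_\ell-\beta_m^\star)}{\theta_3(y)\,\theta_1(\beta_m^\star-\beta_\ell)}
\sqrt{C_\ell C_m}\,\e^{i\pi(\psi_\ell+\psi_m)},\qquad
C_\ell=\theta_1(-\mu_\ell)\exp\sum_{k=1}^N a_{\ell k}>0.
\end{equation}

The first result of \cite{BJT} (Theorem 2.2 there, Theorem \ref{thm:theta} below) is that $\theta_3(y)\det[\1_N+\G]$ is the limit of a Riemann Theta function of genus $N+1$. From it the authors deduce the description of the KdV solution stated in Theorem \ref{thm:main}. Their proof uses the finite-gap formula, Fay's determinant identity, and Fay's theory of the degeneration of periods and of the canonical bidifferential \cite{Fay}.

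Other constructions of these solutions are known. Kuznetsov and Mikhailov \cite{KuMi} (see the review \cite{Ku}) found them by dressing the cnoidal wave with the Marchenko equation. Finite-gap backgrounds were treated algebro-geometrically in \cite{Kr} and by commutation methods in \cite{GS}. Velocities and long-time asymptotics on such backgrounds are studied in \cite{MT} by Riemann--Hilbert methods. A Darboux transformation is used in \cite{HMP} for one soliton, and the tau functions for general $N$ are derived by bilinear, Darboux and direct linearization methods in \cite{LZ,Ka,LSZ,SF}.

Our proof needs none of these theories. It rests on one identity, Lemma \ref{lem:kernel}, which says that a step of Gaussian elimination in $\G$ shifts $y$ and rescales the rows and columns.
\begin{itemize}
\item \emph{Iterating} the identity writes the determinant as a sum of $2^N$ positive terms. This sum is the limit of the Theta series (Section \ref{sec:theta}). Keeping two of its terms gives the scattering for all $N$ at once (Section \ref{sec:scatt}).
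\item \emph{Differentiating} the identity shows that $\G$ is conjugate to a real Gram matrix $\int_x^\infty\varphi\varphi^\tr$. The KdV equation then takes a few lines (Section \ref{sec:kdv}). The uniqueness of the position of a soliton, proved in \cite[Lemma 4.1]{BJT} by separate estimates in the hot and cool cases, reduces to $\varphi_j^2\ge0$.
\end{itemize}
The addition formulas for $\wp$ and $\zeta$ are the two linear equations satisfied by $\varphi_j$. Averaging the second shows that the velocity is a harmonic mean, from which its sign and monotonicity can be read off (Section \ref{sec:vel}).

Several ingredients are borrowed. Lemma \ref{lem:kernel} is a form of Weierstrass' three-term identity, and its iteration is Frobenius' determinant formula \cite{Fr}. The Gram integral of Lam\'e functions goes back to \cite{KuMi}, the earlier work closest to our approach; see also \cite{GS,LSZ,SF}. The verification of \eqref{KdV} adapts the Cauchy matrix method \cite{NAH,XZZ} to a nonzero background. The termwise limit of the Theta series is Mumford's argument \cite{Mu}, used as in \cite{BJT}, and the definition of the position of a soliton is that of \cite{BJT}. Our contribution is the short route through these ingredients to the complete statement. The soliton gas and the two appendices of \cite{BJT} are not discussed.

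The following is Theorem 1.1 of \cite{BJT}, with its asymptotic part made quantitative.

\begin{theorem}\label{thm:main}
For arbitrary $x_0,x_1^{(0)},\dots,x_N^{(0)}\in\R$, substitute in \eqref{G}
\begin{equation}\label{phases}
\begin{gathered}
y=\frac{x-x_0}{X}-\mathcal A,\qquad
\psi_j=(x-x_j^{(0)})\frac{P_j}{2\pi}+t\,\frac{E_j}{2\pi},\\
P_j=\frac{Z(\beta_j)-Z(\beta_j^\star)}{4\varpi_3},\qquad
E_j=-\frac12\wp'(2\varpi_3\beta_j).
\end{gathered}
\end{equation}
{\bf [1]} The function
\begin{equation}\label{u}
u=u_0+2\pa_x^2\ln\det[\1_N+\G],\qquad
u_0=2\pa_x^2\ln\theta_3(y)-\frac{\zeta(\varpi_3)}{2\varpi_3},
\end{equation}
is a real smooth solution of \eqref{KdV} on $\R^2$. Here $u_0$ is the stationary cnoidal wave of period $X$.

\medskip\noindent
{\bf [2]} The velocities $V_j=-E_j/P_j$ satisfy
\[
V_1>\dots>V_L>0>V_{L+1}>\dots>V_N.
\]
Thus hot solitons travel to the right and cool ones to the left.

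\medskip\noindent
{\bf [3]} Cut $\R$ at the points $\frac12(V_j+V_{j+1})$ into closed intervals $I_j\ni V_j$, and put
\[
y_j^+=y+\sum_{k<j}\mu_k,\qquad y_j^-=y+\sum_{k>j}\mu_k,\qquad
\sigma_j=\sum_{k>j}a_{jk}-\sum_{k<j}a_{jk}.
\]
There is $c>0$ such that, as $t\to\pm\infty$, uniformly for $x/t\in I_j$,
\begin{equation}\label{asymp}
u=2\pa_x^2\ln\Big[\theta_3(y_j^\pm)+\e^{\pm\sigma_j-|P_j|(x-x_j^{(0)}-V_jt)}\theta_3(y_j^\pm+\mu_j)\Big]
-\frac{\zeta(\varpi_3)}{2\varpi_3}+O(\e^{-c|t|}).
\end{equation}
On either side of the line $x=V_jt$, the leading part of \eqref{asymp} is a translate of $u_0$ up to $O(\e^{-|P_j||x-V_jt|})$. The two terms in the bracket are equal at exactly one point $x=V_jt+\Phi_j^{(\pm)}(t)$, the \emph{position} of the $j$th soliton. The functions $\Phi_j^{(\pm)}$ are continuous and have period $X/|V_j|$, and their averages over a period satisfy
\begin{equation}\label{shift}
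\big\langle\Phi_j^{(+)}\big\rangle-\big\langle\Phi_j^{(-)}\big\rangle
=\frac2{|P_j|}\sum_{k>j}\ln\left|\frac{\theta_1(\beta_j-\beta_k^\star)}{\theta_1(\beta_j-\beta_k)}\right|
-\frac2{|P_j|}\sum_{k<j}\ln\left|\frac{\theta_1(\beta_j-\beta_k^\star)}{\theta_1(\beta_j-\beta_k)}\right|.
\end{equation}
\end{theorem}

\begin{remark}
Multiplying $C_j$ by a positive number amounts to changing $x_j^{(0)}$, so \eqref{shift} does not depend on the norming constants. We have corrected two misprints of the arXiv version of \cite{BJT}, whose numbering we follow. First, the factor $1/(4\varpi_3)$ in $P_j$ is the one in Lemma 2.4 there, while Theorem 1.1 there prints $1/(2\varpi_3)$. Second, we have changed the sign of the argument of $\theta_1$ both in the denominator of $\G$ and in the first factor of $C_\ell$. This makes $C_\ell$ positive, as intended. It leaves $\G$ unchanged if the root in \cite{BJT} is read as $\sqrt{C_\ell}\sqrt{C_m}$, as the proof there requires.
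\end{remark}

\section{Generalities about the determinant and the nodal limit}

\subsection{Terminology and classical formulas}
We use the following standard facts \cite[Ch.~20, 23]{DLMF}. The functions $\theta_1$ and $\theta_3$ are real on $\R$. The first is odd and positive on $(0,1)$, with $\theta_1'(0)>0$, and the second is positive on $\R$. Modulo $\Z+\tau\Z$ each has a single simple zero, at $0$ and at $\frac{1+\tau}2$ respectively. Moreover,
\begin{gather}
\theta_1(\beta+1)=-\theta_1(\beta),\qquad
\theta_1(\beta+\tau)=-\e^{-i\pi\tau-2i\pi\beta}\theta_1(\beta),\label{quasi}\\
\theta_3(\beta)=\e^{i\pi\tau/4+i\pi\beta}\,\theta_1\big(\beta+\tfrac{1+\tau}2\big),\qquad
Z(\beta)=2\varpi_3\zeta(2\varpi_3\beta)-4\varpi_3\zeta(\varpi_3)\beta.\label{Zzeta}
\end{gather}
The addition formulas read
\begin{equation}\label{add}
\begin{aligned}
\zeta(\xi+\alpha)-\zeta(\xi)-\zeta(\alpha)&=\frac12\,\frac{\wp'(\xi)-\wp'(\alpha)}{\wp(\xi)-\wp(\alpha)},\\
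\big[\zeta(\xi+\alpha)-\zeta(\xi)-\zeta(\alpha)\big]^2&=\wp(\xi+\alpha)+\wp(\xi)+\wp(\alpha).
\end{aligned}
\end{equation}
The function $z(\beta)=\wp(2\varpi_3\beta)$ maps $\R$ onto $[-\infty,e_3]$ and $\R+\frac\tau2$ onto $[e_2,e_1]$.

We record a few consequences. We have $a_{jk}=a_{kj}$, because $\beta_j-\beta_k^\star$ and $\beta_k-\beta_j^\star$ are complex conjugates. The number $iE_j=z'(\beta_j)/X$ is real. By \eqref{quasi}, $-Z(\beta_j^\star)=\overline{Z(\beta_j)}=Z(\beta_j)+2i\pi\chi_j$, so that
\begin{equation}\label{p}
P_j=ip_j,\qquad Z(\beta_j)=\tfrac12Xp_j-i\pi\chi_j,\qquad p_j\in\R.
\end{equation}
In fact $p_j>0$. Indeed, $\Re Z$ is the derivative of $\ln|\theta_1|$ with respect to $\Re\beta$. By Jacobi's product formula, $|\theta_1|$ depends on $\Re\beta$ only through factors $|1-c\,\e^{2i\pi\Re\beta}|$ with $c>0$, and each has positive derivative for $0<\Re\beta<\frac12$. Hence $p_j=|P_j|$, and $V_j=iE_j/p_j$ is real.

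\subsection{The kernel and its minors}
The entries of $\G$ are built from the kernel
\[
K_y(v,w)=\frac{\theta_3(y+v-w)}{\theta_3(y)\,\theta_1(w-v)},
\]
which satisfies
\begin{equation}\label{mult}
K_y(v+1,w)=-K_y(v,w),\qquad K_y(v+\tau,w)=-\e^{-2i\pi y}K_y(v,w).
\end{equation}

\begin{lemma}\label{lem:kernel}
As meromorphic functions of all the variables,
\begin{equation}\label{schur}
K_y(v,w)-\frac{K_y(v,w_0)K_y(v_0,w)}{K_y(v_0,w_0)}
=\frac{\theta_1(v-v_0)}{\theta_1(v-w_0)}\;K_{y+v_0-w_0}(v,w)\;\frac{\theta_1(w-w_0)}{\theta_1(w-v_0)}.
\end{equation}
Consequently,
\begin{equation}\label{conf}
\big(\pa_y-Z(v)+Z(w)\big)K_y(v,w)=\theta_1'(0)\,K_y(v,0)K_y(0,w).
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Fix generic values of all variables but $v$, and let $D(v)$ be the difference of the two sides of \eqref{schur}. All three terms have the multipliers \eqref{mult}. The poles at $v=w$ cancel, since both sides are $1/\theta_1(w-v)+O(1)$ there. Hence $D(v)/K_y(v,w_0)$ is an elliptic function with at most one simple pole, at the zero of $\theta_3(y+v-w_0)$. It is therefore constant, and it vanishes at $v=v_0$.

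For \eqref{conf}, put $w_0=0$ and differentiate at $v_0=0$, using $1/K_y(v_0,0)=-\theta_1'(0)v_0+O(v_0^2)$.
\QED

\begin{corollary}\label{cor:sum}
For $J\subset\{1,\dots,N\}$ let $\mu_J=\sum_{\ell\in J}\mu_\ell$. Then
\begin{equation}\label{sum}
\theta_3(y)\det[\1_N+\G]=\sum_J T_J,\qquad
T_J=\theta_3(y+\mu_J)\exp\Big(\sum_{\ell\in J,\;k\notin J}a_{\ell k}+2i\pi\sum_{\ell\in J}\psi_\ell\Big).
\end{equation}
\end{corollary}

\noindent{\bf Proof.}
Let $\Delta_J(y)=\det[K_y(\beta_\ell,\beta_m^\star)]_{\ell,m\in J}$. Eliminate an index $j\in J$ by \eqref{schur} with $(v_0,w_0)=(\beta_j,\beta_j^\star)$. Row $k$ and column $k$ of the remaining matrix acquire the factors
\[
\frac{\theta_1(\beta_k-\beta_j)}{\theta_1(\beta_k-\beta_j^\star)}\quad\text{and}\quad
\frac{\theta_1(\beta_k^\star-\beta_j^\star)}{\theta_1(\beta_k^\star-\beta_j)},
\]
which are complex conjugates of modulus $\e^{-a_{jk}}$. Thus, by induction,
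\[
\Delta_J(y)=\frac{\theta_3(y+\mu_j)}{\theta_3(y)\theta_1(-\mu_j)}\,\e^{-2\sum_{k\in J}a_{jk}}\,\Delta_{J\setminus\{j\}}(y+\mu_j)
=\frac{\theta_3(y+\mu_J)}{\theta_3(y)}\,\frac{\e^{-\sum_{\ell,k\in J}a_{\ell k}}}{\prod_{\ell\in J}\theta_1(-\mu_\ell)}.
\]
The principal minor of $\G$ on $J$ is $\Delta_J(y)\prod_{\ell\in J}C_\ell\,\e^{2i\pi\psi_\ell}=T_J/\theta_3(y)$, and $\det[\1_N+\G]$ is the sum of these minors.
\QED

\subsection{The period matrix and the limit of the Theta function}\label{sec:theta}
This subsection is not needed for Theorem \ref{thm:main}. For small $\eps>0$ consider the curve $\mathcal R_\eps$ of genus $N+1$,
\[
Y^2=4(z-e_1)(z-e_2)(z-e_3)\prod_{j=1}^N\big((z-b_j)^2-\eps^2\big).
\]
Let $R_j=(z-b_j)\sqrt{1-\eps^2/(z-b_j)^2}$, which is holomorphic off $[b_j-\eps,b_j+\eps]$. The formulas $z=z(\beta)$, $Y=\wp'(2\varpi_3\beta)\prod_jR_j$ present $\mathcal R_\eps$ as the torus $\C/(\Z+\tau\Z)$ with short horizontal slits through $\beta_j$ and $\beta_j^\star$, glued in pairs.

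We choose the cycles as in \cite[\S2.2]{BJT}. For $j\le N$, $\mathscr A_j$ is a small fixed counterclockwise circle about $\beta_j$. Let $\gamma_j$ be disjoint arcs from $\beta_j^\star$ to $\beta_j$, symmetric under $\beta\mapsto\beta^\star$, which follow the segment between these points near its ends and otherwise pass slightly above it. The part of $\gamma_j$ outside the slits begins and ends at the same branch point of $\mathcal R_\eps$, and this is $\mathscr B_j$. Finally, $\mathscr A_{N+1}$ is the horizontal loop at height $\frac34\Im\tau$, oriented to the right, and $\mathscr B_{N+1}$ is an upward vertical loop just to the right of $\Re\beta=0$. Let $\omega_k$ be the normalized holomorphic differentials and $\Omega_{\ell k}=\oint_{\mathscr B_\ell}\omega_k$ the entries of the symmetric period matrix $\bs\Omega$.

All that we need about the degeneration is one local estimate.

\begin{lemma}\label{lem:period}
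Let $\eta_\eps=Q_\eps(z)\,\d z/Y$, where the polynomials $Q_\eps$ have bounded degree and converge as $\eps\to0$, and let $\eta_0$ be the limiting differential on the torus. Suppose that $\ell\le N$ and that $\kappa=\oint_{\mathscr A_\ell}\eta_\eps$ does not depend on $\eps$. Then
\[
\oint_{\mathscr B_\ell}\eta_\eps=\frac{i\kappa}{\pi}\ln\frac1\eps+O(1),
\qquad\text{and}\qquad
\oint_{\mathscr B_\ell}\eta_\eps\to\int_{\gamma_\ell}\eta_0\quad\text{if }\kappa=0.
\]
\end{lemma}

\noindent{\bf Proof.}
Near $\beta_\ell$ we have $\eta_\eps=h_\eps(z)\,\d z/R_\ell$, with $h_\eps$ holomorphic and uniformly bounded in a fixed disc about $b_\ell$. Near $\beta_\ell^\star$ the same holds with the opposite sign. Write $h_\eps(z)=h_\eps(b_\ell)+O(|z-b_\ell|)$. Integration over $|z-b_\ell|=2\eps$ gives $\kappa=2i\pi h_\eps(b_\ell)+O(\eps)$. For small $\delta>\eps$, the two ends of $\mathscr B_\ell$ lying over $|z-b_\ell|\le\delta$ contribute
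\[
-2\int_\eps^\delta\frac{h_\eps(b_\ell)+O(r)}{\sqrt{r^2-\eps^2}}\,\d r
=\Big(\frac{i\kappa}\pi+O(\eps)\Big)\operatorname{arccosh}\frac\delta\eps+O(\delta).
\]
On the rest of the arc, $\eta_\eps\to\eta_0$ uniformly. This proves the first claim. If $\kappa=0$, then $\eta_0$ is regular at $\beta_\ell$ and $\beta_\ell^\star$, and we let $\eps\to0$ and then $\delta\to0$.
\QED

\begin{theorem}\label{thm:theta}
Let $\Theta(\bs X;\bs\Omega)=\sum_{\bs\nu\in\Z^{N+1}}\e^{i\pi\bs\nu^\tr\bs\Omega\bs\nu+2i\pi\bs\nu^\tr\bs X}$ and $\bs u=(1,\dots,1,0)^\tr$. Then, locally uniformly in $\bs X=(\psi_1,\dots,\psi_N,\beta)^\tr\in\C^{N+1}$,
\[
\lim_{\eps\to0^+}\Theta\big(\bs X-\tfrac12\bs\Omega\bs u;\bs\Omega\big)=\theta_3(y)\det[\1_N+\G],\qquad y=\beta-\mathcal A.
\]
\end{theorem}

\noindent{\bf Proof.}
Put $F_k(\beta)=\theta_1(\beta-\beta_k)/\theta_1(\beta-\beta_k^\star)$ and
\[
\rho_k=\frac{\d\ln F_k}{2i\pi}\quad(k\le N),\qquad \rho_{N+1}=\d\beta,\qquad g_\eps=\prod_{j=1}^N\frac{z-b_j}{R_j}.
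\]
Then $\oint_{\mathscr A_\ell}\rho_k=\delta_{\ell k}$. For $\ell\le N$ this is a residue computation. For $\ell=N+1>k$ it holds because $Z(\beta-\beta_k)$ and $Z(\beta-\beta_k^\star)$ are real translates of the same $1$-periodic function.

For $k\le N$, the ratio $\rho_k/\d\beta$ is an even elliptic function, hence a rational function of $z$, and its only pole is a simple one at $b_k$. So all the $g_\eps\rho_k$ have the form $Q(z)\,\d z/Y$ with $\deg Q\le N$, and are holomorphic on $\mathcal R_\eps$. Since $g_\eps\to1$ on the $\mathscr A$-cycles, their matrix of $\mathscr A$-periods tends to the identity. Therefore Lemma \ref{lem:period} applies to $\omega_k$, with limit $\rho_k$.

Since $F_k(\beta^\star)=1/\overline{F_k(\beta)}$, the increments of $\arg F_k$ along the two halves of $\gamma_\ell$ cancel for $\ell\ne k$, and $\int_{\gamma_\ell}\rho_k=\frac1{i\pi}\ln|F_k(\beta_\ell)|$. Thus, for distinct $\ell,k\le N$,
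\begin{equation}\label{Omega}
\Im\Omega_{\ell\ell}\to+\infty,\qquad \Omega_{\ell k}\to\frac i\pi a_{\ell k},\qquad
\Omega_{\ell,N+1}\to\mu_\ell,\qquad \Omega_{N+1,N+1}\to\tau.
\end{equation}

The term of the series with index $\bs\nu=(n_1,\dots,n_N,m)^\tr$ is $\exp i\pi[\bs\nu^\tr\bs\Omega(\bs\nu-\bs u)+2\bs\nu^\tr\bs X]$. In it, $\Omega_{\ell\ell}$ is multiplied by $n_\ell(n_\ell-1)\ge0$. So the term tends to zero unless $(n_1,\dots,n_N)$ is the indicator of a set $J$. In that case its limit is given by \eqref{Omega}, and the sum of these limits over $m$ is $T_J$.

To justify the termwise limit, replace each $\Im\Omega_{\ell\ell}$, $\ell\le N$, by a large fixed constant. For small $\eps$ this can only increase the moduli of the terms, and the modified matrix $\Im\bs\Omega$ has a positive definite limit. Hence the terms are bounded by $\e^{-c|\bs\nu|^2+C|\bs\nu|}$ with $c>0$, uniformly for $\bs X$ in a compact set. Corollary \ref{cor:sum} completes the proof.
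\QED

\subsection{The Gram matrix and the KdV equation}\label{sec:kdv}
From now on $y$ and $\psi_j$ are given by \eqref{phases}, and a prime on a function of $(x,t)$ denotes $\pa_x$. By \eqref{p}, $i\pi\psi_j$ is real and
\begin{equation}\label{lambda}
\lambda_j:=\e^{2i\pi\psi_j}=\e^{-p_j(x-x_j^{(0)}-V_jt)}.
\end{equation}
Define the column vector $\varphi=(\varphi_1,\dots,\varphi_N)^\tr$ by
\[
\varphi_j=\sqrt{\theta_1'(0)/X}\;f_j\,K_y(\beta_j,0),\qquad
f_j=d_j\sqrt{C_j}\,\e^{i\pi\psi_j},\qquad d_j=\e^{i\pi\chi_j(y+\frac12)}.
\]
By \eqref{p} we have $Xf_j'=-Z(\beta_j)f_j$. The matrix $\G$, the vector $\varphi$ and all their derivatives decay exponentially as $x\to+\infty$, locally uniformly in $t$.

\begin{lemma}\label{lem:gram}
The vector $\varphi$ is real, and
\begin{equation}\label{gram}
d_\ell\,\G_{\ell m}\,d_m^{-1}=\int_x^\infty\varphi_\ell\varphi_m .
\end{equation}
The function $u_0$ solves \eqref{KdV}, and
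\begin{equation}\label{lax}
\frac{\varphi_j'}{\varphi_j}=\frac{u_0'-\frac i2E_j}{2u_0-b_j},\qquad
\varphi_j''+u_0\varphi_j=-\frac{b_j}4\varphi_j,\qquad
\varphi_t=-4\varphi'''-6u_0\varphi'-3u_0'\varphi.
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
By \eqref{mult}, $\overline{K_y(\beta_j,0)}=K_y(\beta_j-\chi_j\tau,0)=d_j^2K_y(\beta_j,0)$, so $\varphi_j$ is real. The left side of \eqref{gram} is $f_\ell\bar f_mK_y(\beta_\ell,\beta_m^\star)$. We have $Z(\beta_m^\star)=-\overline{Z(\beta_m)}$ and $K_y(0,\beta_m^\star)=-\overline{K_y(\beta_m,0)}$, so by \eqref{conf} its $x$-derivative is $-\varphi_\ell\varphi_m$. This gives \eqref{gram}.

Put $\xi=2\varpi_3(y+\frac{1+\tau}2)$ and $\alpha=2\varpi_3\beta_j$, so that $\pa_x=\frac1{2i}\pa_\xi$. By \eqref{Zzeta},
\begin{equation}\label{u0}
u_0=\frac12\wp(\xi),\qquad
\frac{\varphi_j'}{\varphi_j}=\frac1{2i}\big[\zeta(\xi+\alpha)-\zeta(\xi)-\zeta(\alpha)\big].
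\end{equation}
The equation $u_0'''+6u_0u_0'=0$ is $\wp'''=12\wp\wp'$. The first formula in \eqref{add} is the first in \eqref{lax}. The second formula in \eqref{add} gives
\[
\frac{\varphi_j''}{\varphi_j}=\Big(\frac{\varphi_j'}{\varphi_j}\Big)'+\Big(\frac{\varphi_j'}{\varphi_j}\Big)^2=-\frac14\big(2\wp(\xi)+b_j\big),
\]
which is the second in \eqref{lax}. Finally, by the first, $\pa_t\varphi_j=\frac i2E_j\varphi_j=(b_j-2u_0)\varphi_j'+u_0'\varphi_j$. Substituting $b_j\varphi_j'=-4(\varphi_j''+u_0\varphi_j)'$ gives the third.
\QED

\noindent{\bf Proof of Theorem \ref{thm:main} [1].}
By \eqref{gram}, $\1_N+\G$ is conjugate to the real positive definite matrix
\[
M=\1_N+\int_x^\infty\varphi\varphi^\tr ,
\]
so $u$ is real and smooth. Let $\Lambda=-\frac14\operatorname{diag}(b_1,\dots,b_N)$. By \eqref{lax}, the integrands of $\Lambda M-M\Lambda$ and of $M_t$ are exact $x$-derivatives, and
\begin{align}
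\Lambda M-M\Lambda&=\varphi(\varphi')^\tr-\varphi'\varphi^\tr,\label{comm}\\
M_t&=4\big(\varphi''\varphi^\tr-\varphi'(\varphi')^\tr+\varphi(\varphi'')^\tr\big)+6u_0\varphi\varphi^\tr.\label{Mt}
\end{align}
Introduce the scalars $S_{jk}=(\pa_x^j\varphi)^\tr M^{-1}\pa_x^k\varphi=S_{kj}$, and abbreviate $s=S_{00}$, $r=S_{10}$, $q=S_{20}+S_{11}$. Since $M'=-\varphi\varphi^\tr$, we have $(\ln\det M)'=-s$, that is, $u=u_0-2s'$. As $u_0$ solves \eqref{KdV},
\begin{equation}\label{goal}
u_t+u'''+6uu'=-2\big[s_t+6u_0s'+s'''-6(s')^2\big]'.
\end{equation}
The rule $S_{jk}'=S_{j+1,k}+S_{j,k+1}+S_{j0}S_{k0}$ gives
\[
s'=2r+s^2,\qquad r'=q+rs,\qquad q'=S_{30}+3S_{21}+sS_{20}+r^2.
\]
Hence $s''=2q+6rs+2s^3$ and
\[
s'''-6(s')^2=2q'+6qs-12r^2=2S_{30}+6S_{21}+8sS_{20}+6sS_{11}-10r^2.
\]
Next, $s_t=2\varphi_t^\tr M^{-1}\varphi-\varphi^\tr M^{-1}M_tM^{-1}\varphi$, so \eqref{lax} and \eqref{Mt} give
\[
s_t+6u_0s'=-8S_{30}-6u_0's-8sS_{20}+4r^2.
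\]
The bracket in \eqref{goal} is therefore
\[
6\big[(sS_{11}-r^2)-(S_{30}-S_{21}+u_0's)\big].
\]
To see that this vanishes, multiply \eqref{comm} by $\varphi^\tr M^{-1}$ on the left and by $M^{-1}\varphi'$ on the right. The right side becomes $sS_{11}-r^2$. Since $\Lambda\varphi=\varphi''+u_0\varphi$, the left side becomes
\[
\varphi^\tr M^{-1}(\Lambda\varphi)'-(\Lambda\varphi)^\tr M^{-1}\varphi'=S_{30}-S_{21}+u_0's.
\]
Thus $u$ solves \eqref{KdV}.
\QED

\begin{remark}
For completeness, we check that \eqref{u} is the limit of the finite-gap solutions, as in \cite[Theorem 2.5]{BJT}. Let $P=Z(\beta)/(4\varpi_3)$ and $E=-\frac14\wp'(2\varpi_3\beta)$. The differentials $\d P$, $\d E$ have zero $\mathscr A$-periods and poles of order $2$ and $4$ at $\beta=0$, where $g_\eps=1+O(\beta^4)$. So the normalized quasi-momentum and quasi-energy differentials of $\mathcal R_\eps$ are $g_\eps\,\d P$ and $g_\eps\,\d E$, plus combinations of the $\omega_k$ with coefficients tending to zero. By Lemma \ref{lem:period}, their vectors of $\mathscr B$-periods satisfy
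\[
\bs P_\eps\to(P_1,\dots,P_N,2\pi/X)^\tr,\qquad \bs E_\eps\to(E_1,\dots,E_N,0)^\tr.
\]
The Its--Matveev formula \cite{IM} states that, for any $\bs X_0$, the function $v_\eps=2\pa_x^2\ln\Theta\big(\frac{x\bs P_\eps+t\bs E_\eps}{2\pi}+\bs X_0;\bs\Omega\big)$ plus a suitable constant $c_\eps$ solves \eqref{KdV}. Take $\bs X_0=(\psi_1,\dots,\psi_N,y+\mathcal A)^\tr|_{x=t=0}-\frac12\bs\Omega\bs u$. By Theorem \ref{thm:theta}, $v_\eps\to u+\zeta(\varpi_3)/(2\varpi_3)$ locally uniformly, with all derivatives. Solving \eqref{KdV} for $c_\eps$ at a point where $u_x\ne0$ gives $c_\eps\to-\zeta(\varpi_3)/(2\varpi_3)$. Hence $v_\eps+c_\eps\to u$.
\end{remark}

\section{Velocity of a soliton on the cnoidal background: a harmonic mean}\label{sec:vel}

The velocity of a soliton in one gap is a harmonic mean of $z-b_j$, with $z$ running over the other gap.

\begin{lemma}\label{lem:vel}
For $j=1,\dots,N$,
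\begin{equation}\label{harm}
\frac1{V_j}=\int_0^1\frac{\d r}{z\big(r+(1-\chi_j)\frac\tau2\big)-b_j}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
The function $H=\varphi_j^2/(2u_0-b_j)$ is meromorphic in $x\in\C$. By the definition of $\varphi_j$ and the first formula in \eqref{lax},
\[
H(x+X)=\e^{-p_jX}H(x),\qquad \frac{H'}H=-\frac{iE_j}{2u_0-b_j}.
\]
Restrict $x$ to the horizontal line on which $y\in\R+\chi_j\frac\tau2$. There $2u_0=z(y+\frac{1+\tau}2)$ stays in the closure of the gap that does not contain $b_j$. So $H'/H$ is real and continuous, and $H$ has no zeros or poles on this line. Integrating over a period shows that $p_j$ is $iE_j$ times the integral in \eqref{harm}. It remains to recall that $V_j=iE_j/p_j$.
\QED

\noindent{\bf Proof of Theorem \ref{thm:main} [2].}
For a hot point the integrand in \eqref{harm} is positive, since $z\ge e_2>b_j$. For a cool point it is negative, since $z\le e_3<b_j$. In both cases it is strictly increasing in $b_j$. Hence $V_j$ has the stated sign and is strictly decreasing in $b_j$ within each gap.
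\QED

\section{Scattering of $N$ solitons over the cnoidal background}\label{sec:scatt}

By \eqref{sum}, $u=2\pa_x^2\ln\sum_JT_J-\zeta(\varpi_3)/(2\varpi_3)$. Since $\theta_3$ is positive and periodic on $\R$, there is a constant $C$ such that, for all $J$, $x$ and $t$,
\begin{equation}\label{bounds}
C^{-1}\prod_{\ell\in J}\lambda_\ell\le T_J\le C\prod_{\ell\in J}\lambda_\ell,\qquad |T_J'|+|T_J''|\le CT_J.
\end{equation}
If $A$ and $B$ are sums of some of the $T_J$, with $A\ne0$, then by \eqref{bounds} the first two $x$-derivatives of $B/A$ are $O(B/A)$. Therefore small terms may be discarded:
\begin{equation}\label{discard}
\pa_x^2\ln(A+B)=\pa_x^2\ln A+O(B/A).
\end{equation}

\noindent{\bf Proof of Theorem \ref{thm:main} [3].}
Let $x/t\in I_j$. Put $J=\{k:k<j\}$ if $t\to+\infty$, and $J=\{k:k>j\}$ if $t\to-\infty$. By \eqref{lambda} and part [2], there is $c>0$ such that, uniformly,
\[
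\lambda_k^{-1}=O(\e^{-c|t|})\quad(k\in J),\qquad \lambda_k=O(\e^{-c|t|})\quad(k\notin J\cup\{j\}).
\]
By \eqref{bounds}, every term other than $T_J$ and $T_{J\cup\{j\}}$ is $O(\e^{-c|t|})$ times one of these two. In passing from $J$ to $J\cup\{j\}$, the double sum in \eqref{sum} gains the $a_{jk}$ with $k\notin J$ and loses those with $k\in J$. It thus changes by $\pm\sigma_j$, and
\begin{equation}\label{ratio}
\frac{T_{J\cup\{j\}}}{T_J}=\e^{\pm\sigma_j}\lambda_j\,\frac{\theta_3(y_j^\pm+\mu_j)}{\theta_3(y_j^\pm)}.
\end{equation}
Since $\ln T_J-\ln\theta_3(y_j^\pm)$ is affine in $x$, \eqref{discard} gives \eqref{asymp}. Applied to the two remaining terms, whose ratio is comparable to $\lambda_j$, it also gives the cnoidal behaviour on either side of $x=V_jt$.

We turn to the position. The ratio \eqref{ratio} equals $1$ exactly when
\begin{equation}\label{position}
x-F(x)=V_jt,\qquad
F(x)=x_j^{(0)}\pm\frac{\sigma_j}{p_j}+\frac1{p_j}\ln\frac{\theta_3(y_j^\pm+\mu_j)}{\theta_3(y_j^\pm)}.
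\end{equation}
As a function of $x$, the ratio \eqref{ratio} is a positive multiple of a translate of $\G_{jj}=\int_x^\infty\varphi_j^2$. It is strictly decreasing, because $\varphi_j$ has isolated zeros. Hence $x-F(x)$ is strictly increasing, and it increases by $X$ when $x$ does. So \eqref{position} has a unique solution $x(t)$, and $\Phi_j^{(\pm)}(t)=F(x(t))$ is continuous with period $X/|V_j|$.

To compute the average, substitute $V_j\,\d t=(1-F')\,\d x$:
\[
\big\langle\Phi_j^{(\pm)}\big\rangle=\frac1X\int_0^XF\,(1-F')\,\d x=\frac1X\int_0^XF\,\d x=x_j^{(0)}\pm\frac{\sigma_j}{p_j}.
\]
Here $FF'$ integrates to zero by periodicity, and the two translates of $\ln\theta_3$ in $F$ have the same mean. Subtracting the two averages gives \eqref{shift}.
\QED

\begin{thebibliography}{99}

\bibitem{BJT} M. Bertola, R. Jenkins and A. Tovbis, \emph{Partial degeneration of finite gap solutions to the Korteweg--de Vries equation: soliton gas and scattering on elliptic backgrounds}, Nonlinearity 36 (2023); arXiv:2210.01350.

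\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem{Fay} J. D. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{Fr} G. Frobenius, \emph{Ueber die elliptischen Functionen zweiter Art}, J. Reine Angew. Math. 93 (1882), 53--68.

\bibitem{GS} F. Gesztesy and R. Svirsky, \emph{(m)KdV solitons on the background of quasi-periodic finite-gap solutions}, Mem. Amer. Math. Soc. 118, no. 563.

\bibitem{HMP} M. A. Hoefer, A. Mucalica and D. E. Pelinovsky, \emph{KdV breathers on a cnoidal wave background}, arXiv:2301.08154.

\bibitem{IM} A. R. Its and V. B. Matveev, \emph{Schr\"odinger operators with finite-gap spectrum and $N$-soliton solutions of the Korteweg--de Vries equation}, Theoret. and Math. Phys. 23 (1975), 343--355.

\bibitem{Ka} S. Kakei, \emph{Solutions to the KP hierarchy with an elliptic background}, arXiv:2310.11679.

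\bibitem{KM} I. Kay and H. E. Moses, \emph{Reflectionless transmission through dielectrics and scattering potentials}, J. Appl. Phys. 27 (1956), 1503--1508.

\bibitem{Kr} I. M. Krichever, \emph{Potentials with zero coefficient of reflection on a background of finite-zone potentials}, Funct. Anal. Appl. 9 (1975), 161.

\bibitem{Ku} E. A. Kuznetsov, \emph{Dislocations of soliton lattices: experiment and theory}, arXiv:2603.29758.

\bibitem{KuMi} E. A. Kuznetsov and A. V. Mikhailov, \emph{Stability of stationary waves in nonlinear media with weak dispersion}, Sov. Phys. JETP 40 (1975), 855.

\bibitem{LSZ} X. Li, Y.-y. Sun and D.-j. Zhang, \emph{The direct linearization scheme with the Lam\'e function: the KP equation and reductions}, arXiv:2501.06476.

\bibitem{LZ} X. Li and D.-j. Zhang, \emph{Elliptic soliton solutions: $\tau$ functions, vertex operators and bilinear identities}, arXiv:2204.01240.

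\bibitem{MT} A. Mikikits-Leitner and G. Teschl, \emph{Long-time asymptotics of perturbed finite-gap Korteweg--de Vries solutions}, arXiv:1008.3698.

\bibitem{Mu} D. Mumford, \emph{Tata lectures on Theta II}, Birkh\"auser, 1984.

\bibitem{NAH} F. Nijhoff, J. Atkinson and J. Hietarinta, \emph{Soliton solutions for ABS lattice equations: I. Cauchy matrix approach}, arXiv:0902.4873.

\bibitem{SF} C. Shi and B.-F. Feng, \emph{Elliptic analogues of KP and BKP hierarchies and their tau functions}, arXiv:2611.26354.

\bibitem{XZZ} D.-d. Xu, D.-j. Zhang and S.-l. Zhao, \emph{The Sylvester equation and integrable equations: I. The Korteweg--de Vries system and sine-Gordon equation}, arXiv:1401.5949.

\end{thebibliography}

\end{document}
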